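\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Lev}{\Lambda^{\mathrm{ev}}}
\newcommand{\Lodd}{\Lambda^{\mathrm{odd}}}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The Extended Heisenberg Index Formula]{A Direct Reduction of the Extended Heisenberg Index Formula to the Atiyah--Singer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed contact manifold, the index of a scalar Fredholm operator in the extended Heisenberg calculus is given by a formula of van Erp.
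We deduce this formula directly from the Atiyah--Singer theorem, by means of one explicit isometry in the symbol algebra.
The Toeplitz index theorem for contact manifolds, on which the original proof depends, is not assumed and follows from the same calculation.
\end{abstract}

\maketitle

\section{Introduction}

The extended Heisenberg calculus of Epstein, Melrose and Mendoza \cite{Me97} places the classical and the Heisenberg pseudodifferential operators of a contact manifold in one algebra.
In \cite{vE} van Erp computed the index of every scalar Fredholm operator of order zero in this algebra.
His proof passes from a general operator to a Hermite operator, and then, by Morita invariance of $K$-homology, to a Toeplitz operator.
It ends by quoting the Toeplitz index theorem.

Much of the difficulty lies in that last step.
Boutet de Monvel's theorem \cite{Bo79} and its $K$-homological proof \cite{BDT89} concern boundaries of complex domains, whereas here the theorem is needed on an arbitrary co-oriented contact manifold.
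In that generality it can be obtained from the work of Epstein and Melrose \cite{Ep04,EM}, or from tangent groupoids \cite{vE10,BvE14}.
The most direct proof we know is the recent one of Gorokhovsky and van Erp \cite{GvE26}.
Following \cite{ENN93}, they deform the symbol of the Dirac operator to that of the Szeg\H{o} projection through a continuous field of $C^*$-algebras.
As the two ends belong to different calculi, a further argument is needed to see that the $K$-homology class is preserved.
Their cyclic formula for systems in the extended calculus \cite{GvE20,GvE22} also rests on the Toeplitz theorem.

The purpose of this paper is to show that the detour through Toeplitz operators is unnecessary.
Classical symbols and Hermite symbols both lie in the extended algebra, so they can be compared there algebraically.
Given a Hermite symbol of finite rank, we write down two symbols $X$ and $Y$ such that $1+XY$ is a classical elliptic symbol, while $1+YX$ is the direct sum of the given symbol and a bundle automorphism.
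Since $1+XY$ and $1+YX$ have the same index, the Atiyah--Singer theorem finishes the computation.
The argument uses no Szeg\H{o} projection, no $K$-homology, no groupoid and no deformation of algebras.

Two ingredients are borrowed.
The first is the supersymmetric harmonic oscillator, which is the model operator for $\bar\partial_b+\bar\partial_b^*$.
Its role as the link between Dirac operators and Szeg\H{o} projections is familiar from \cite{Bo79,EM98,GvE26}, and Epstein \cite{Ep07} uses it to compare Calder\'on and Szeg\H{o} projections in the extended calculus.
The second is van Erp's use of the transpose.
The passage from scalar symbols to Hermite symbols in Section~\ref{sec:formula} is a condensed form of his argument, which we prove in full.
Our contribution is the exact identity of Lemma~\ref{lem:isometry} and its use in Corollary~\ref{cor:hermite}.
(We have not seen the unpublished manuscript \cite{EM}, and cannot exclude that a related identity appears there.)

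Sections~\ref{sec:weyl}--\ref{sec:index} give the definitions and conventions that enter the statement.
The proof is in Sections~\ref{sec:hermite} and~\ref{sec:formula}.

\section{Weyl symbols}\label{sec:weyl}

Let $M$ be a closed manifold of dimension $2n+1$ with contact form $\theta$, oriented by $\theta\wedge(d\theta)^n$.
We assume $n\ge1$, since in dimension one every symbol is classical and the formula to be proved is the usual winding number formula.
Put $H=\ker\theta$, and use the Reeb field to split $T^*M=H^*\oplus\RR\theta$.
Fix a complex structure $J$ on $H$ for which $d\theta(\cdot,J\cdot)$ is a Euclidean metric.
For a local unitary frame $Z_1,\dots,Z_n$ of $H^{1,0}$ and $\xi\in H^*$ we write
\[ z_j=\xi(Z_j),\qquad |\xi|^2=\sum_j|z_j|^2. \]
The unit sphere bundle of $H^*$ is $S^*H$.

The Bargmann--Fock bundle $V$ is the Hilbert completion of $\bigoplus_j\mathrm{Sym}^jH^{1,0}$.
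Weyl quantization represents polyhomogeneous functions on $H^*_x$ by operators on $V_x$.
It takes $z_j$ to multiplication by $Z_j$, and $\bar z_j$ to the adjoint operator $\partial_j=\partial/\partial Z_j$.
Composition of operators corresponds to the Weyl product $\#$, which we usually write as juxtaposition.
Orders add and leading terms multiply under this product (see \cite{Fo89}).

Let $\WW$ be the norm closure of the algebra of smooth families, parametrized by $M$, of such operators of order zero.
Taking the leading term gives an exact sequence
\[ 0\to\KK(V)\to\WW\xrightarrow{\ \beta\ }C(S^*H)\to0, \]
in which $\KK(V)$ consists of the continuous families of compact operators on $V$.

We shall use one standard fact about the number operator $N=\sum Z_j\partial_j$.
For $q>0$,
\begin{equation}\label{eq:power}
(N+q)^{-1/2}\ \text{ has a Weyl symbol of order $-1$ with leading term }|\xi|^{-1}.
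\end{equation}
Indeed, by Mehler's formula \cite{Ho95} the symbol of $e^{-rN}$ is $(1+\tau)^ne^{-2\tau|\xi|^2}$, where $\tau=\tanh(r/2)$.
The symbol in \eqref{eq:power} is therefore
\[ \pi^{-1/2}\int_0^\infty r^{-1/2}e^{-qr}(1+\tau)^ne^{-2\tau|\xi|^2}\,dr. \]
Watson's lemma gives a termwise differentiable expansion $|\xi|^{-1}+c_1|\xi|^{-3}+\cdots$ of this integral.

\section{Extended Heisenberg operators}\label{sec:calculus}

We recall the calculus from \cite{Me97,Ep04}; see also \cite[Sections 2--3]{vE} and \cite[Section 2]{GvE22}.
Choose a connection that respects $TM=H\oplus\RR$, and write the Schwartz kernel of an operator near the diagonal in the coordinates $(\exp_x(y/2),\exp_x(-y/2))$.
After a cutoff, its Fourier transform in $y$ is a function $A$ on $T^*M$, the amplitude.
A pseudolocal operator has order $(0,0)$ in the extended calculus if $A$ is smooth on the compactification of $T^*M$ that records limits along both parabolic and straight rays.
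These limits form the symbol $\sigma=(\sigma_+,\sigma_0,\sigma_-)$:
\begin{align*}
\sigma_\pm(\xi)&=\lim_{r\to\infty}A(r\xi\pm r^2\theta), && \xi\in H^*,\\
\sigma_0(\xi,t)&=\lim_{r\to\infty}A\bigl(r(\xi\sin t-\theta\cos t)\bigr), && \xi\in S^*H,\quad 0<t<\pi.
\end{align*}
The norm closure $\Psi_{eH}$ of these operators on $L^2(M)$ is an extension
\[ 0\to\KK(L^2(M))\to\Psi_{eH}\to S_{eH}\to0. \]
Here $S_{eH}$ is the $C^*$-algebra of triples
\[ (a,f,b)\in\WW\oplus C(S^*H\times[0,\pi])\oplus\WW^{\mathrm{op}},
\qquad f|_{t=\pi}=\beta(a),\quad f|_{t=0}=\beta(b). \]
A classical operator with principal symbol $f\in C(S^*M)$ belongs to $\Psi_{eH}$, and its symbol is
\[ \bigl(f(\theta),\ f(\xi\sin t-\theta\cos t),\ f(-\theta)\bigr). \]

The algebra $C(M)$ is central in $S_{eH}$.
Hence operators and symbols between Hermitian vector bundles $E$ and $E'$ can be defined by embedding the bundles in trivial ones and compressing matrices.
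The component $\sigma_+$ is then a family of operators $V\otimes E\to V\otimes E'$.
Bundle maps are symbols, and any symbol can be tensored with a bundle map.

\section{The index problem}\label{sec:index}

Since $S_{eH}$ is a unital $C^*$-subalgebra of the Calkin algebra, an operator in $\Psi_{eH}$ is Fredholm if and only if its symbol $\sigma$ is invertible.
We denote its index by $\Index\sigma$.
This integer is additive under products and constant along paths of invertible symbols.
In particular it vanishes on exponentials.

The topological side of the formula involves a class in $K^1(M)$, which is defined as follows.
Let $\pi_m$ be the projection of $V$ onto $V^m=\bigoplus_{j\le m}\mathrm{Sym}^jH^{1,0}$.
If $g\in1+\KK(V)$ is invertible, then $1+\pi_m(g-1)\pi_m$ converges to $g$ in norm.
For large $m$, a line segment of invertible elements therefore joins $g$ to $u\oplus1$, where $u=\pi_mg\pi_m$ is an automorphism of $V^m$.
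Put
\[ [g]=[V^m,u]\in K^1(M). \]
This class is independent of large $m$.
It is homotopy invariant, because one $m$ serves for a whole path.

More generally, suppose that $g\in\WW$ is invertible and that $\beta(g)$ has a continuous logarithm.
Lift the logarithm to $\ell\in\WW$, so that $ge^{-\ell}\in1+\KK(V)$, and put
\begin{equation}\label{eq:class}
[g]=[ge^{-\ell}]\in K^1(M).
\end{equation}
A logarithm amounts to a null-homotopy of $\beta(g)$, which makes $g$ a relative cycle.
The two steps just described are the usual identifications
\[ K_1(\WW,\KK(V))\cong K_1(\KK(V))\cong K^1(M). \]
The class \eqref{eq:class} depends on $g$ alone.
Since the fibers of $S^*H$ are connected, two logarithms differ by a locally constant function $M\to2\pi i\ZZ$, and adding such a function to $\ell$ does not change $e^{-\ell}$.
Two lifts of the same logarithm are joined by a line segment of lifts.

\vskip 6pt
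Finally, we state the one index theorem that we assume.
Let $\Lambda=\Lev\oplus\Lodd$ be the exterior algebra of $H^{1,0}$.
Let $\gamma$ be its grading operator, equal to $1$ on $\Lev$, and let $\epsilon_j$ be exterior multiplication by $Z_j$.
Clifford multiplication
\[ c(\xi)=\sum_j(\bar z_j\epsilon_j+z_j\epsilon_j^*) \]
is odd and self-adjoint, with $c(\xi)^2=|\xi|^2$.
The Spin$^c$ Dirac operator of $M$ has symbol $c(\xi)+\lambda\gamma$ at the covector $\xi+\lambda\theta$.
Its positive spectral projection has the classical symbol
\[ p=\tfrac12\bigl(1+c(\xi)+\lambda\gamma\bigr),\qquad |\xi|^2+\lambda^2=1. \]
We write $\Td(M)=\Td(H^{1,0})$.
The odd Chern character is normalized so that, for smooth $u\colon M\to GL_r(\CC)$,
\[ \Ch[u]=-\sum_{l\ge0}\frac{l!}{(2l+1)!\,(2\pi i)^{l+1}}\,\tr\,(u^{-1}du)^{2l+1}. \]

\begin{theorem}[Atiyah--Singer]\label{thm:AS}
For every automorphism $u$ of a complex vector bundle $E$ on $M$, the classical elliptic symbol $1+p\otimes(u-1)$ on $\Lambda\otimes E$ satisfies
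\[ \Index\bigl(1+p\otimes(u-1)\bigr)=\int_M\Ch[E,u]\wedge\Td(M). \]
\end{theorem}

This is the standard odd-dimensional Dirac case of \cite{AS68}; see \cite{BD82}, or \cite[Theorem 1]{BvE20} for a proof from Bott periodicity.
It holds on every closed odd-dimensional Spin$^c$ manifold, and involves neither the contact condition nor the Heisenberg calculus.

\section{The index of Hermite operators}\label{sec:hermite}

Let $\Omega=1\otimes1$ be the vacuum section of $V\otimes\Lambda$, and let $s_+$ be the projection onto its span.
As $s_+$ has rank one, $s=(s_+,0,0)$ is a symbol on $\Lambda$.
The following lemma says that in the extended algebra $p$ is the sum of $s$ and a copy of the identity of $\Lodd$.

\begin{lemma}\label{lem:isometry}
There is a symbol $v$ from $\Lodd$ to $\Lambda$ such that
\[ v^*v=1,\qquad sv=0,\qquad vv^*+s=p. \]
\end{lemma}

\begin{proof}
The Weyl quantization of $c(\xi)$ is the odd symmetric operator
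\[ B=\sum_j(\partial_j\otimes\epsilon_j+Z_j\otimes\epsilon_j^*) \]
on $V\otimes\Lambda$.
It is independent of the unitary frame, and it preserves the finite-dimensional subspaces of fixed total degree.
The relations $[\partial_j,Z_k]=\delta_{jk}=\epsilon_j\epsilon_k^*+\epsilon_k^*\epsilon_j$ give $B^2=N+q$ on $V\otimes\Lambda^q$, so the kernel of $B$ is spanned by $\Omega$.
Hence the operator
\[ F=B(N+q)^{-1/2}\quad\text{on }V\otimes\Lambda^q,\quad q\text{ odd}, \]
maps $V\otimes\Lodd$ isometrically onto the orthogonal complement of $\Omega$ in $V\otimes\Lev$.
By \eqref{eq:power} it is a Weyl operator of order zero, with $\beta(F)=c(\xi)$.
Define
\[ v=\bigl(F,\ \cos\tfrac t2+c(\xi)\sin\tfrac t2,\ 1\bigr), \]
where the last two entries are restricted to $\Lodd$.
The entries match at $t=\pi$ and at $t=0$, so $v$ is a symbol, and clearly $sv=0$.
We compare it, entry by entry, with
\[ p=\bigl(\tfrac12(1+\gamma),\ \tfrac12(1+c(\xi)\sin t-\gamma\cos t),\ \tfrac12(1-\gamma)\bigr). \]

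In the first entry, $F^*F=1$ and $FF^*+s_+$ is the projection onto $V\otimes\Lev$, as required.
In the last entry, $v_-$ is the inclusion of $\Lodd$ and $p_-$ is the projection onto $\Lodd$.
The middle entry $v_0$ is an isometry, because $c(\xi)$ is unitary and the two terms of $v_0$ have orthogonal ranges.
On $\Lodd$ we have $\gamma=-1$ and $\gamma c(\xi)=c(\xi)$, whence
\[ \bigl(c(\xi)\sin t-\gamma\cos t\bigr)v_0=\cos(t-\tfrac t2)+c(\xi)\sin(t-\tfrac t2)=v_0. \]
Thus $p_0v_0=v_0$.
Since $c(\xi)$ and $\gamma$ are traceless, $p_0$ has rank $2^{n-1}$, which is the rank of $\Lodd$.
Therefore $v_0v_0^*=p_0$.
\end{proof}

\begin{corollary}\label{cor:hermite}
If $g\in1+\KK(V)$ is invertible, then
\[ \Index\,(g,1,1)=\int_M\Ch[g]\wedge\Td(M). \]
\end{corollary}

\begin{proof}
Both sides are homotopy invariant, so we may take $g=u\oplus1$ with $u$ an automorphism of $E=V^m$.
Put $k=u-1$.
The family of finite rank operators
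\[ w_+\colon V\to V\otimes\Lambda\otimes E,\qquad w_+\psi=\Omega\otimes\pi_m\psi, \]
defines a symbol $w=(w_+,0,0)$ from the trivial line bundle to $\Lambda\otimes E$.
It satisfies
\[ ww^*=s\otimes1,\qquad (s\otimes1)w=w,\qquad w^*(1\otimes k)w=(g-1,0,0). \]
Consider the row $X=(\,v\otimes1\ \ \ w\,)$, a symbol from $(\Lodd\otimes E)\oplus\CC$ to $\Lambda\otimes E$, and let $Y=X^*(1\otimes k)$.
By Lemma~\ref{lem:isometry} we have $XX^*=p\otimes1$, and the off-diagonal entries of $YX$ vanish because $sv=0$.
Hence
\[ 1+XY=1+p\otimes(u-1),\qquad 1+YX=(1\otimes u)\oplus(g,1,1). \]

These two invertible symbols have the same index.
To see this, lift $X$ and $Y$ to bounded operators.
Then $X$ maps $\ker(1+YX)$ isomorphically onto $\ker(1+XY)$, with inverse $-Y$, and the same reasoning applies to the adjoints.
Now $1\otimes u$ is a bundle automorphism and has index zero, while the index of $1+XY$ is given by Theorem~\ref{thm:AS}.
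\end{proof}

\section{The index formula in the extended algebra}\label{sec:formula}

It remains to split off a Hermite factor from an arbitrary scalar symbol.
For $b\in\WW$ put $j(b)=(b,\beta(b),b)$, with middle entry independent of $t$.
If $b$ is invertible then so is $j(b)$, with inverse $j(b^{-1})$.
The next lemma and the idea of its proof are due to van Erp \cite{vE}.

\begin{lemma}\label{lem:symmetric}
For every invertible $b\in\WW$ we have $\Index j(b)=0$.
\end{lemma}

\begin{proof}
Transposing a Schwartz kernel replaces $y$ by $-y$ in the coordinates of Section~\ref{sec:calculus}, and so composes the amplitude with $-1$.
Its effect on symbols is therefore
\[ (\sigma_+,\sigma_0,\sigma_-)\mapsto\bigl(\sigma_-(-\xi),\ \sigma_0(-\xi,\pi-t),\ \sigma_+(-\xi)\bigr), \]
and by continuity this holds on all of $\Psi_{eH}$.
The transpose is the complex conjugate of the adjoint, so
\[ \Index j(b\circ(-1))=-\Index j(b). \]
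On the other hand, the rotations $e^{\phi J}$ of $H^*$ are unitary and act on $\WW$ by automorphisms.
The action is norm continuous on each smooth symbol, and by density on each element of $\WW$.
Thus $j(b\circ e^{\phi J})$, $0\le\phi\le\pi$, is a path of invertible symbols from $j(b)$ to $j(b\circ(-1))$, and the two indices are also equal.
\end{proof}

We can now prove the main theorem of \cite{vE}.

\begin{theorem}\label{thm:main}
Suppose that $P\in\Psi_{eH}$ is a scalar Fredholm operator on a closed co-oriented contact manifold $M$, with symbol $(\sigma_+,\sigma_0,\sigma_-)$.
The element $\sigma_+\#\sigma_-^{-1}$ of $\WW$ then represents a class
\[ [\sigma_+\#\sigma_-^{-1}]\in K_1(\WW,\KK(V))\cong K^1(M), \]
and
\[ \Index P=\int_M\Ch[\sigma_+\#\sigma_-^{-1}]\wedge\Td(M). \]
Consequently the index is determined by $\sigma_+$ and $\sigma_-$ alone.
\end{theorem}

\begin{proof}
The function $\sigma_0/\beta(\sigma_-)$ on $S^*H\times[0,\pi]$ vanishes nowhere and equals $1$ at $t=0$.
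So it has a continuous logarithm $h$ with $h|_{t=0}=0$.
Choose $\ell\in\WW$ with $\beta(\ell)=h|_{t=\pi}$, and put $g=\sigma_+\#\sigma_-^{-1}$.
Then $\beta(g)=e^{\beta(\ell)}$, so the class $[g]=[ge^{-\ell}]$ is defined, and we saw in Section~\ref{sec:index} that it depends only on $g$.
In $S_{eH}$ we have the factorization
\[ (\sigma_+,\sigma_0,\sigma_-)=(ge^{-\ell},1,1)\cdot\exp(\ell,h,0)\cdot j(\sigma_-). \]
The second factor has index zero because it is an exponential, and the third has index zero by Lemma~\ref{lem:symmetric}.
Corollary~\ref{cor:hermite}, applied to the first factor, gives the formula.
\end{proof}

\vskip 6pt
\noindent{\bf Remark 1.}
The Toeplitz index theorem is a by-product.
Let $u$ be an automorphism of any bundle $E$, and repeat the proof of Corollary~\ref{cor:hermite} with $w=s\otimes1$.
The result is
\[ \Index\bigl(1+s\otimes(u-1)\bigr)=\int_M\Ch[E,u]\wedge\Td(M). \]
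The vacuum projection is the symbol of a generalized Szeg\H{o} projection, so this is Boutet de Monvel's formula on an arbitrary closed co-oriented contact manifold.

\vskip 6pt
\noindent{\bf Remark 2.}
The restriction to scalar operators is a feature of the formula itself (compare \cite{vE,GvE20}).
Let $M=S^3=SU(2)$, let $u\colon M\to SU(2)$ be the identity map, and consider the $2\times2$ system with symbol $(1,1,1+\pi_0\otimes(u-1))$.
Its transpose has symbol $(1+\pi_0\otimes(u^t-1),1,1)$.
Matrix transposition reverses the orientation of $SU(2)$, so by Remark 1 the system has index
\[ -\int_M\Ch[u^t]=\int_M\Ch[u]=\pm1. \]
The formula of Theorem~\ref{thm:main} would give $\int_M\Ch[u^{-1}]$, which has the opposite sign.

\end{document}
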